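# An elementary proof of Connes' local index formula for SU_q(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes showed that the Connes–Moscovici cocycle of the Chakraborty–Pal spectral triple on $SU_q(2)$ is an explicit cyclic 1-cocycle plus an explicit coboundary. We prove this identity on the smooth algebra without a symbol calculus. Adding one row and one column to a square shows that traces over the eigenspaces of $|D|$ are quadratic polynomials up to rapid decay. Connes' identity is then the midpoint rule for a quadratic polynomial, with its error term.

## 1. The theorem

### The spectral triple

Fix $0\le q<1$, with $0^0=1$. Let $C(SU_q(2))$ be the universal C\*-algebra with relations

$$\alpha^*\alpha+\beta^*\beta=1=\alpha\alpha^*+q^2\beta\beta^*,\quad \alpha\beta=q\beta\alpha,\quad \alpha\beta^*=q\beta^*\alpha,\quad \beta\beta^*=\beta^*\beta .$$

We call $\alpha,\alpha^*,\beta,\beta^*$ the *generators*. A *rapid sum* of words $w$, of lengths $|w|$, is a series $\sum\lambda_ww$ with $\sum|\lambda_w|(1+|w|)^r<\infty$ for all $r$. Let $\mathcal A$ be the algebra of rapid sums of words in the generators. It contains $C^\infty(SU_q(2))$, as we check in §6.

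Let $\mathcal H$ have orthonormal basis $e_{n,x,y}$, indexed by integers $0\le x,y\le n$. In [C] this is the vector $e^{(n/2)}_{x-n/2,\,y-n/2}$. Put $s_k=\sqrt{1-q^{2k}}$, $\gamma_0=0$, and $\gamma_n=(s_ns_{n+1})^{-1}$ for $n\ge1$. The representation of [CP, C] is

$$
\begin{aligned}
\alpha\, e_{n,x,y}&=\gamma_{n+1}q^{x+y+1}s_{n-x+1}s_{n-y+1}\,e_{n+1,x,y}+\gamma_ns_xs_y\,e_{n-1,x-1,y-1},\\
\alpha^* e_{n,x,y}&=\gamma_{n+1}s_{x+1}s_{y+1}\,e_{n+1,x+1,y+1}+\gamma_nq^{x+y+1}s_{n-x}s_{n-y}\,e_{n-1,x,y},\\
\beta\, e_{n,x,y}&=-\gamma_{n+1}s_{x+1}q^ys_{n-y+1}\,e_{n+1,x+1,y}+\gamma_nq^xs_{n-x}s_y\,e_{n-1,x,y-1},\\
\beta^* e_{n,x,y}&=\gamma_{n+1}q^xs_{n-x+1}s_{y+1}\,e_{n+1,x,y+1}-\gamma_ns_xq^ys_{n-y}\,e_{n-1,x-1,y}.
\end{aligned}\tag{1}
$$

A coefficient vanishes whenever its target lies outside the index set.

Let $Ne_{n,x,y}=ne_{n,x,y}$, and let $P$ project onto the face $x=n$. Set

$$F=2P-1,\qquad D=FN,\qquad \delta=[N,\cdot\,],\qquad\nabla=[N^2,\cdot\,].$$

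Taking $|D|^{-s}=1$ on the line $\ker D$, write

$$\zeta_T(s)=\operatorname{Tr}(T|D|^{-s}),\qquad \operatorname{res}T=\operatorname{Res}_{s=0}\zeta_T(s).$$

### The cochains

The Connes–Moscovici cocycle [CM], normalised as in [C], is

$$
\begin{aligned}
\varphi_1(a_0,a_1)&=\operatorname{res}\Big(a_0[D,a_1]|D|^{-1}-\tfrac14a_0\nabla([D,a_1])|D|^{-3}+\tfrac18a_0\nabla^2([D,a_1])|D|^{-5}\Big),\\
\varphi_3(a_0,\dots,a_3)&=\tfrac1{12}\operatorname{res}\big(a_0[D,a_1][D,a_2][D,a_3]|D|^{-3}\big).
\end{aligned}
$$

Connes' even cochains are

$$\varphi_0(a)=\zeta_a(0),\qquad \psi_0(a)=2\zeta_{aP}(0),\qquad \varphi_2(a_0,a_1,a_2)=\tfrac1{24}\operatorname{res}\big(a_0\,\delta a_1\,\delta^2a_2\,|D|^{-3}\big).$$

We write $b$ for the Hochschild coboundary and $B$ for Connes' operator. Here $B\varphi_2(a_0,a_1)=\varphi_2(1,a_0,a_1)-\varphi_2(1,a_1,a_0)$.

Grade $\mathcal A$ by giving $\beta,\alpha^*$ degree $1$ and $\alpha,\beta^*$ degree $-1$. Let $\partial$ be multiplication by the degree, and $a^{(0)}$ the degree-zero part of $a$. Define \*-homomorphisms $\sigma$, into $C^\infty(S^1)$, and $\pi_-$, into the operators on $\ell^2(\mathbb N)$, by

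$$\sigma(\alpha)=e^{i\theta},\quad\sigma(\beta)=0,\qquad \pi_-(\alpha)\varepsilon_y=s_y\varepsilon_{y-1},\quad\pi_-(\beta)\varepsilon_y=-q^y\varepsilon_y .$$

Finally, put

$$\mu(a)=\frac1{2\pi}\int_0^{2\pi}\sigma(a)\,d\theta,\qquad \tau(a)=\lim_{n\to\infty}\Big(\sum_{y=0}^n\langle\pi_-(a^{(0)})\varepsilon_y,\varepsilon_y\rangle-n\mu(a)\Big),$$

$$\chi(a_0,a_1)=\tau(a_0\,\partial a_1)-\tfrac12\mu(a_0\,\partial^2a_1).$$

This is the character of Connes' one-dimensional cycle (§6).

**Theorem** (Connes [C, Theorem 5 and Corollary 1]). *The triple $(\mathcal A,\mathcal H,D)$ is regular, with simple dimension spectrum $\{1,2,3\}$. The cochains above are well defined, $\chi$ is a cyclic cocycle, and*

$$\varphi_1=2\chi-b\varphi_0-B\varphi_2,\qquad \varphi_3=-b\varphi_2.\tag{2}$$

*Moreover,*

$$\operatorname{Tr}(a_0[F,a_1])=(2\chi-b\psi_0)(a_0,a_1).\tag{3}$$

The arXiv text of [C] omits the factor $2$ and has a stray $i$ in the definition of the cycle. Section 6 explains why both corrections are forced.

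## 2. Previous work and what is new

Chakraborty and Pal constructed the triple [CP]. Connes' proof [C, §§5–8] has four stages:

1. He constructs a symbol homomorphism into the functions on a product of two quantum discs and a circle, using weak containment.
2. He lifts symbols back to operators modulo smoothing operators.
3. He expresses residues through tensor products of regularised Toeplitz traces.
4. He obtains the coboundary from the pseudodifferential expansion of $|D|^{-s}a$.

Van Suijlekom, Dąbrowski, Landi, Sitarz and Várilly [SDLSV] follow this route for the isospectral triple, quoting [C] for the last stage. Pal and Sundar [PS] give a detailed construction of the smooth algebra. They obtain regularity and the dimension spectrum for all odd quantum spheres by reduction to $q=0$ and to a torus-equivariant triple, but do not compute the cocycle. Quantum double suspensions are treated by heat expansions in [CSu, CSa]. The simplest earlier proof of (2) that I know is Connes' own.

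**What is new is the proof.** Stages 1–3 are replaced by one commutator estimate and a recurrence for finite sums (§3). Stage 4 is replaced by cyclicity of a finite-dimensional trace and the midpoint rule (§§4–5). This also explains the formula: $\varphi_1$ is a midpoint approximation, $b\varphi_0$ is an exact integral, and $B\varphi_2$ is the quadrature error. The cases $q=0$ and $q>0$ are treated together.

No lemma of [C] or [CM] is used. We need only the representation (1), elementary operator theory, the continuation of Riemann's $\zeta$, and its values at $0,-1,-2$.

Several ideas are retained from [C]: the coordinates $(n,x,y)$, the splittings $g=g_++g_-$ and $F=2P-1$, the estimate (4), and reading residues from eigenspace traces. The integral formula for zeta values in (7) is an observation of Mináč; see [MNT]. We do not reprove the separate results of [C] on the cosphere bundle, the Dedekind function or invariant cyclic cohomology.

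## 3. Traces over eigenspaces

For a generator $g$, write $g=g_++g_-$, where $g_\pm$ is the weighted shift in (1) that changes $n$ by $\pm1$. Call the twelve operators $g,g_+,g_-$ *letters*.

Let $E_n$ be the eigenprojections of $N$, with $E_n=0$ for $n<0$. Letters are contractions, because generators are and $g_\pm=\sum_nE_{n\pm1}gE_n$. Each letter changes each coordinate by at most one.

For sequences depending on a word $w$ in the letters, we write $u_m\approx u'_m$ if, for every $r$,

$$|u_m-u'_m|\le C_r(|w|)\,(1+m)^{-r}\quad\text{for some polynomial }C_r .$$

Such estimates can be added over a rapid sum of words. For a fixed operator, $\approx$ just means equality up to rapid decay.

For $v=(1,\epsilon,\epsilon')$ with $\epsilon,\epsilon'\in\{0,1\}$, let $S_v$ be the isometry $e_\lambda\mapsto e_{\lambda+v}$. Let $h_v(n,x,y)$ be the least of the coordinates that $v$ changes. Thus $h_v$ is $n$, $x$, $y$ or $\min(x,y)$.

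**Lemma 1.** *Let $(S,h)$ be $(S_v,h_v)$ or $(P,n)$, and let $\Pi_m$ project onto the basis vectors with $h\ge m$. Then $\|[S,w]\Pi_m\|\approx0$ for words $w$ in the letters.*

*Proof.* Fix $\rho\in(q,1)$. We first show that $[S,g_\pm]$ is a weighted shift with weights $O(\rho^h)$.

Up to a constant, each weight in (1) is a product of three bounded factors. They are $\gamma_{n+i}$, one of $s_{x+i}$ and $q^xs_{n-x+i}$, and a similar factor in $y$, where $i\in\{0,1\}$. From $0\le1-s_k\le q^{2k}$ we get

$$\gamma_{n+i}=1+O(\rho^n),\qquad s_{x+i}=1+O(\rho^x),\qquad q^xs_{n-x+i}=q^x+O(\rho^n).\tag{4}$$

Translation by $v$ therefore changes the first factor by $O(\rho^n)$. It changes the second by $O(\rho^x)$ if $v$ moves $x$, and by $O(\rho^n)$ otherwise. The third behaves in the same way. This proves the claim for $S_v$.

The commutator $[P,g_\pm]$ vanishes unless $g_\pm$ changes $n-x$. In that case the weight contains $q^x$, and the commutator is supported on $x\ge n-1$. This proves the claim for $P$.

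Now expand $[S,w]$ by the Leibniz rule. Since letters are contractions and lower $h$ by at most one,

$$\|[S,w]\Pi_m\|\le C|w|\,\rho^{\max(m-|w|,0)}\le C_r(1+|w|)^{r+1}(1+m)^{-r}.\qquad\square$$

Put $t_n(T)=\operatorname{Tr}(TE_n)$.

**Lemma 2.** *For a word $w$ in the letters, there are polynomials $p_w$ of degree at most 2 and $p_{wP}$ of degree at most 1 such that*

$$t_n(w)\approx p_w(n),\qquad t_n(wP)\approx p_{wP}(n).$$

*Their coefficients are polynomially bounded in $|w|$. If $w$ is a word in the generators, then $\tau(w)$ exists and*

$$p_{wP}(z)=\mu(w)z+\tau(w).\tag{5}$$

*Proof.* Put $d(\lambda)=\langle we_\lambda,e_\lambda\rangle$. Since $S_v$ is an isometry,

$$d(\lambda+v)-d(\lambda)=\langle[w,S_v]e_\lambda,S_ve_\lambda\rangle .$$

Lemma 1 therefore gives, uniformly in $x,y\le n$,

$$
\begin{aligned}
d(n+1,x,y)&\approx d(n,x,y),& d(n+1,n+1,y)&\approx d(n,n,y),\\
d(n+1,x,n+1)&\approx d(n,x,n),& d(n+1,n+1,n+1)&\approx d(n,n,n).
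\end{aligned}\tag{6}
$$

The trace $t_n=t_n(w)$ is the sum of $d(n,x,y)$ over the square $0\le x,y\le n$. Let $f_n=t_n(wP)$ be the sum over the side $x=n$. Let $f'_n$ be the sum over the side $y=n$, and let $u_n=d(n,n,n)$.

The next square consists of this square, two new sides and a new corner. So (6) gives

$$u_{n+1}\approx u_n,\qquad f_{n+1}\approx f_n+u_n,\qquad f'_{n+1}\approx f'_n+u_n,\qquad t_{n+1}\approx t_n+f_n+f'_n+u_n .$$

The partial sums of a rapidly decreasing sequence are constant up to rapid decay. Summing the recurrences in turn shows that $u_n$ is constant, $f_n$ and $f'_n$ are affine, and $t_n$ is quadratic, all in the sense of $\approx$. The initial values have modulus at most 1, so all the constants are polynomially bounded in $|w|$.

For (5), apply $w$ to $e_{n,n,y}$, and let $n\to\infty$ with $w$ and $y$ fixed. The four shifts that change $n-x$ contain $q^x$, so their weights tend to zero. The other four are $\alpha_-,(\alpha^*)_+,\beta_+,(\beta^*)_-$. They change $n$ by the degree of the corresponding generator $g$, and their action on $y$ tends to $\pi_-(g)$. Hence

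$$d(n,n,y)\longrightarrow m_y:=\langle\pi_-(w^{(0)})\varepsilon_y,\varepsilon_y\rangle .$$

Summing the second relation of (6) from $n$ to infinity gives $d(n,n,y)\approx m_y$, uniformly in $y\le n$. Thus $p_{wP}(n)\approx\sum_{y\le n}m_y$.

Finally, $\lim_y m_y=\mu(w)$. Both sides are 1 if $w$ consists of equally many $\alpha$'s and $\alpha^*$'s and nothing else, and both are 0 otherwise. So the slope of $p_{wP}$ is $\mu(w)$, and its constant term is the limit defining $\tau(w)$. $\square$

## 4. Zeta functions

Let $\mathcal B$ be the algebra of rapid sums of words in the letters. It is stable under the closed derivation $\delta$, since $\delta g=g_+-g_-$ and $\delta g_\pm=\pm g_\pm$.

Let $\mathcal S$ be the algebra of operators $K$ for which $\|E_mKE_n\|$ decreases rapidly in $m+n$. These operators are trace class. We write $\equiv$ for equality modulo $\mathcal S$.

A word satisfies $E_mwE_n=0$ for $|m-n|>|w|$. Hence $\mathcal S$ is stable under multiplication on either side by $\mathcal B$, as well as by $P$ and $N$. For the same reason, Lemma 1 gives $[P,\mathcal B]\subset\mathcal S$. So

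$$\Psi=\mathcal B+\mathcal BP+\mathcal S$$

is a $\delta$-stable algebra of bounded operators. It contains every $a\in\mathcal A$, and also

$$[D,a]=F\,\delta a+[F,a]N\equiv(\delta a)F .$$

This proves regularity.

Summing Lemma 2 over words gives, for every $T\in\Psi$, a unique polynomial

$$p_T(z)=c_0(T)+c_1(T)z+c_2(T)z^2\qquad\text{with}\qquad t_n(T)\approx p_T(n).$$

We have $p_T=0$ on $\mathcal S$ and $c_2=0$ on $\mathcal BP$. Also $\tau$ exists, and (5) holds, on all of $\mathcal A$.

Put $r_0=t_0(T)$, and $r_n=t_n(T)-p_T(n)$ for $n\ge1$. Then

$$\zeta_T(s)=\sum_{j=0}^2c_j(T)\,\zeta(s-j)+r_0+\sum_{n\ge1}r_nn^{-s},$$

and the last series is entire. So the only possible poles are simple poles at $1,2,3$, and

$$\operatorname{res}\big(T|D|^{-j-1}\big)=c_j(T)\qquad(c_j=0\text{ for }j>2).$$

All three poles occur for $T=1$, since $t_n(1)=(n+1)^2$. This determines the dimension spectrum, and shows that all the cochains in §1 are defined.

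**Lemma 3.** *Let $X,Y\in\Psi$, with $\delta Y=kY$ for an integer $k$. Then*

$$p_{YX}(z)=p_{XY}(z-k),\qquad \zeta_{[X,Y]}(0)=\int_{-k}^0p_{XY}(z)\,dz .$$

*Proof.* For $T\in\Psi$ we have $\sum_{m\le n}t_m(T)\approx Q_T(n)$, where

$$Q_T(z)=\sum_{m\ge0}r_m+c_0z+c_1\frac{z(z+1)}2+c_2\frac{z(z+1)(2z+1)}6 .$$

The polynomials multiplying $c_0,c_1,c_2$ have integrals $-\frac12,-\frac1{12},0$ over $[-1,0]$. These numbers are $\zeta(0),\zeta(-1),\zeta(-2)$. Hence

$$\zeta_T(0)=\int_{-1}^0Q_T(z)\,dz .\tag{7}$$

Since $E_nY=YE_{n-k}$, cyclicity of the trace gives $t_n(YX)=t_{n-k}(XY)$ for all $n\in\mathbb Z$. This proves the first formula. It also gives $Q_{YX}(z)=Q(z-k)$, where $Q=Q_{XY}$. Therefore

$$\zeta_{[X,Y]}(0)=\int_{-1}^0\big(Q(z)-Q(z-k)\big)dz=\int_{-k}^0\big(Q(z)-Q(z-1)\big)dz=\int_{-k}^0p_{XY}(z)\,dz .$$

For the middle equality, take a primitive $R$ of $Q$. Both sides equal $R(0)-R(-1)-R(-k)+R(-k-1)$. $\square$

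## 5. Proof of the identities

We have $\nabla T=2(\delta T)N+\delta^2T$, and so $\nabla^2T=4(\delta^2T)N^2+4(\delta^3T)N+\delta^4T$. Inserting $[D,a]\equiv(\delta a)F$ into the definitions gives

$$\varphi_1=M_F=2M_P-M_1,\qquad \varphi_3(a_0,\dots,a_3)=-\tfrac1{12}c_2(a_0\,\delta a_1\,\delta a_2\,\delta a_3),\tag{8}$$

where, for $G\in\{1,P,F\}$,

$$M_G(a_0,a_1)=c_0(a_0\,\delta a_1\,G)-\tfrac12c_1(a_0\,\delta^2a_1\,G)+\tfrac14c_2(a_0\,\delta^3a_1\,G).$$

The bounds in Lemmas 1 and 2 are polynomial in the word length. Thus every term of (2) and (3) can be evaluated term by term on rapid sums, and we may assume that the $a_i$ are words.

Then $a_1=\sum_kY_k$ is a finite sum, with $Y_k\in\mathcal B$ and $\delta Y_k=kY_k$. The definition of $M_G$ becomes

$$M_G(a_0,a_1)=\sum_kk\;p_{a_0Y_kG}(-k/2).\tag{9}$$

We compare this with the midpoint rule for polynomials of degree at most 2:

$$k\,p(-k/2)=\int_{-k}^0p(z)\,dz-\frac{k^3}{24}\,p'' .\tag{10}$$

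**The term $M_1$.** By (9), (10) and Lemma 3,

$$M_1(a_0,a_1)=b\varphi_0(a_0,a_1)-\tfrac1{12}c_2(a_0\,\delta^3a_1).$$

Translation does not change the coefficient of $z^2$, so Lemma 3 shows that $c_2$ is a trace on $\mathcal B$. Also $c_2\circ\delta=0$, because $t_n(\delta T)=0$. Integration by parts gives

$$B\varphi_2(a_0,a_1)=\tfrac1{24}c_2(\delta a_0\,\delta^2a_1-\delta a_1\,\delta^2a_0)=-\tfrac1{12}c_2(a_0\,\delta^3a_1).$$

Hence $M_1=b\varphi_0+B\varphi_2$. The trace property and the Leibniz rule also give

$$
\begin{aligned}
b\varphi_2(a_0,\dots,a_3)&=\tfrac1{24}c_2\Big(a_0\,\delta a_1\big(\delta^2(a_2a_3)-a_2\,\delta^2a_3-(\delta^2a_2)a_3\big)\Big)\\
&=\tfrac1{12}c_2(a_0\,\delta a_1\,\delta a_2\,\delta a_3)=-\varphi_3(a_0,\dots,a_3).
\end{aligned}
$$

**The term $M_P$.** Let $Le_{n,x,y}=(2x-n)e_{n,x,y}$. By (1), $\partial a=[L,a]$. The operators $L$ and $N$ commute with $P$ and agree on its range. Therefore

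$$(\delta^ja)P\equiv P(\delta^ja)P=P(\partial^ja)P\equiv(\partial^ja)P .$$

Now (5) gives

$$M_P(a_0,a_1)=\tau(a_0\,\partial a_1)-\tfrac12\mu(a_0\,\partial^2a_1)=\chi(a_0,a_1).$$

Together with (8), this proves (2).

**The Chern character.** The polynomial $p_{a_0Y_kP}=p_{a_0PY_k}$ is affine, so (10) has no error term for it. Apply Lemma 3 with $X=a_0$ and $Y=PY_k$, and sum over $k$. Since $\zeta_{PT}=\zeta_{TP}$,

$$\chi(a_0,a_1)=\zeta_{[a_0,Pa_1]}(0)=\operatorname{Tr}(a_0[P,a_1])+\zeta_{[a_0,a_1]P}(0).$$

This is (3).

**Cyclicity.** The map $[F,\cdot\,]$ is a derivation into the trace class, so (3) gives $b\chi=0$. The definition of $\chi$ gives $\chi(1,a)=0$. The equation $b\chi(1,a_0,a_1)=0$ then reads $\chi(a_0,a_1)+\chi(a_1,a_0)=0$. The theorem is proved. $\blacksquare$

## 6. Comparison with the definitions in [C]

### The smooth algebra

Put $V=(\alpha\alpha^*)^{-1/2}\alpha$ and $e=1-V^*V$. Let negative powers denote powers of the adjoint. The algebra $C^\infty(SU_q(2))$ consists of the series

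$$\sum_{k\in\mathbb Z}\lambda_kV^k+\sum_{j,k\ge0,\ m\in\mathbb Z}\lambda_{jmk}\,V^{*j}e\,\beta^mV^k\tag{11}$$

with rapidly decreasing coefficients. This is the definition in [C, §3] for $q=0$, and in [PS, §3.2] for all $q$.

These series lie in $\mathcal A$. Indeed, for $k\ge0$ the relations give

$$V^k=\prod_{j=1}^k(1-q^{2j}\beta^*\beta)^{-1/2}\;\alpha^k .$$

The Taylor coefficients of this product are dominated by those of $\prod_{j\ge1}(1-q^{2j}z)^{-1/2}$, whose radius of convergence exceeds 1. So $V^k$ has an expansion in words with $\sum|\lambda_w|(1+|w|)^r=O((1+k)^r)$ for every $r$. These weighted sums are submultiplicative, so (11) is a rapid sum of words.

For $q>0$, [C] describes the smooth algebra only in its appendix, by requiring in particular a smooth symbol. This gives no further elements. Evaluating the first disc factor of the symbol at $\alpha=1,\beta=0$ gives the standard faithful representation, in the form

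$$\alpha\mapsto\pi_-(\alpha)\otimes u^*,\qquad\beta\mapsto\pi_-(\beta)\otimes u,$$

where $u$ generates $C(S^1)$. It sends $V^{*j}e\beta^mV^k$ to the $(j,k)$ matrix unit tensored with $\pm u^{m+j-k}$. If $a$ has a smooth symbol, then $\sigma(a)=\sum\lambda_ke^{ik\theta}$ is smooth, and $a-\sum\lambda_kV^k$ maps to a rapidly decreasing matrix over $C^\infty(S^1)$. So $a$ has the form (11).

### The cycle

Connes takes $\Omega^1=\mathcal A\oplus C^\infty(S^1)$, with

$$a(\xi,f)=(a\xi,\sigma(a)f),\qquad(\xi,f)a=\big(\xi a,\ f\sigma(a)-i\sigma(\xi)\sigma(a)'\big),$$

$$da=\big(\partial a,\tfrac12\sigma(a)''\big),\qquad\int(\xi,f)=\tau(\xi)+\frac1{2\pi}\int_0^{2\pi}f\,d\theta .$$

Since $\sigma(\partial a)=i\sigma(a)'$, the map $d$ is a derivation and $\int a_0\,da_1=\chi(a_0,a_1)$. In particular $\int da=0$.

The trace property of $\int$ amounts to $\tau(\xi a-a\xi)=\mu(\xi\,\partial a)$. To see this, write $a=\sum_kY_k$ as in §5. Evaluate the first formula of Lemma 3 at $z=0$, with $X=\xi$ and $Y=PY_k$, and use (5):

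$$\tau(\xi a-a\xi)=\sum_kk\,c_1(\xi Y_kP)=c_1(\xi\,\delta a\,P)=\mu(\xi\,\partial a).$$

### The two constants

The arXiv text of [C] prints $\frac1{2\pi i}$ in the definition of $\int$, but uses $\frac1{2\pi}$ in the proof of its Proposition 5. The latter is correct. Since $\tau([\alpha,\alpha^*])=1$, the former would give $\chi(\alpha,\alpha^*)+\chi(\alpha^*,\alpha)=1+i$, which contradicts cyclicity.

The factor 2 in (2) agrees with Connes' own computation at $q=0$, where he finds $\varphi_1(\beta^*,\beta)=2$ [C, §4.1]. There $\chi(\beta^*,\beta)=1$, and both coboundary terms vanish on this pair.
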